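\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Amod}{A\mbox{-}mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
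\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cok}{cok}

\numberwithin{equation}{section}

\begin{document}
\title{Universal localisations, stability and $\tau$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that support $\tau$-tilting modules parametrise all universal localisations of a finite dimensional algebra if and only if the algebra has finitely many bricks in each dimension, if and only if it is $E$-finite. It follows that Demonet's conjecture, the second brick-Brauer--Thrall conjecture and Enomoto's semibrick conjecture are equivalent, and we prove them for algebras with two simple modules. For an arbitrary finite dimensional algebra, we classify the finite dimensional universal localisations by means of stability. This answers a question of Marks and yields a counterexample to a conjecture of Marks and \v{S}\v{t}ov\'{\i}\v{c}ek.
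\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A universal localisation of a ring, in the sense of Cohn (\cite{Cohn}) and Schofield (\cite{Sch}), is obtained by formally inverting maps between finitely generated projective modules. For a finite dimensional algebra $A$ over an algebraically closed field $\Kbb$, Marks (\cite{M}) proposed to classify these localisations by subcategories of $\Amod$ and by tilting theory. For Nakayama algebras he established the following two statements.
\begin{enumerate}
\item[(I)] The natural map $\Psi_A$ from basic support $\tau$-tilting $A$-modules to epiclasses of universal localisations of $A$ is a bijection.
\item[(II)] Every ring epimorphism $A\rightarrow B$ with $B$ finite dimensional and $\Tor_1^A(B,B)=0$ is a universal localisation.
\end{enumerate}
For hereditary algebras he proved the version of (I) in which only finite dimensional localisations are considered. Both statements were extended to representation finite algebras by Marks and \v{S}\v{t}ov\'{\i}\v{c}ek (\cite{MS}), and then to $\tau$-tilting finite algebras by Angeleri H\"ugel, Marks and Vit\'oria (\cite{AMV2}). In this article we study (I) and (II) with no assumption on $A$.

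We begin with (II). In \cite[Question 3.2]{M} it is asked which finite dimensional ring epimorphisms with $\Tor_1^A(B,B)=0$ are universal localisations, and in \cite[\S 4]{MS} it is conjectured that all of them are. Sufficient conditions were found in \cite{MV} and \cite{MS}. We give a necessary and sufficient one in terms of King's stability (\cite{K}), and we disprove the conjecture.\medskip

\noindent\textbf{Theorem A} (Theorem \ref{thm class}, Proposition \ref{prop counter}) \textit{Let $A\rightarrow B$ be a ring epimorphism between finite dimensional $\Kbb$-algebras with $\Tor_1^A(B,B)=0$. The following are equivalent.
\begin{enumerate}
\item $A\rightarrow B$ is a universal localisation.
\item There is a weight $\theta$ such that all simple $B$-modules are $\theta$-stable $A$-modules.
\item If an $A$-submodule of a finite dimensional $B$-module has the same dimension vector over $A$ as some $B$-module, then it is a $B$-module.
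\end{enumerate}
These conditions can fail even if $A$ has global dimension two, $B=M_5(\Kbb)$ and the ring epimorphism is injective and homological.}\medskip

For quivers, the link between stable modules and simple modules over universal localisations is well known (see \cite[\S 3]{AL}). The additional point in Theorem A is that one further map cuts such a localisation down to exactly $B$.

Our main result determines the algebras for which (I) holds. Recall that $A$ is called $E$-finite if every element of the Grothendieck group of projective $A$-modules is the class of a two-term presilting complex.\medskip

\noindent\textbf{Theorem B} (Theorem \ref{thm main}) \textit{The following are equivalent for a finite dimensional $\Kbb$-algebra $A$.
\begin{enumerate}
\item $\Psi_A$ is a bijection between the basic support $\tau$-tilting $A$-modules and the epiclasses of universal localisations of $A$.
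\item All universal localisations of $A$ are finite dimensional.
\item $A$ is $E$-finite.
\item For every $N$ in $\Amod$, the smallest torsion class containing $N$ is functorially finite.
\item In each dimension there are only finitely many isomorphism classes of bricks.
\item Every set of pairwise Hom-orthogonal bricks is finite.
\end{enumerate}
Moreover, under these conditions \textup{(II)} holds as well.}\medskip

All six conditions hold for $\tau$-tilting finite algebras. Three well-known conjectures predict a converse: Demonet's conjecture (\cite[Question 3.49]{De}) for (3), the second brick-Brauer--Thrall conjecture of Mousavand (see \cite[\S 1]{MP}) for (5), and Enomoto's semibrick conjecture (\cite[Conjecture 5.12]{E}) for (6). Recently, Asai (\cite{A}) proved (6)$\Rightarrow$(3) and Mousavand and Paquette (\cite{MP}) proved (5)$\Rightarrow$(3), so that the first conjecture implies the other two. The essential new step in Theorem B is (3)$\Rightarrow$(4). It gives both reverse implications, and hence the three conjectures are equivalent for each algebra. Each of them says that (I) holds only for $\tau$-tilting finite algebras. We do not settle this in general, but we do so for two simple modules.\medskip

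\noindent\textbf{Theorem C} (Theorem \ref{thm two}) \textit{Let $A$ be a finite dimensional $\Kbb$-algebra with two simple modules. The conditions of Theorem B hold if and only if $A$ is $\tau$-tilting finite. In particular, the three conjectures above are true for $A$.}\medskip

The article is structured as follows. Section \ref{PRE} collects notation and the results we quote. In Section \ref{STAB} we prove Theorem A and present the counterexample. Section \ref{TILT} contains the proof of Theorem B, which combines $\tau$-tilting reduction with an induction over polyhedral cones of weights (Proposition \ref{prop key}). Theorem C is proved in Section \ref{TWO}.

\section{Preliminaries}\label{PRE}

\subsection{Notation}
We fix a finite dimensional algebra $A$ over an algebraically closed field $\Kbb$ and write $|A|$ for the number of simple $A$-modules. Modules are left modules and are counted up to isomorphism. The category of finite dimensional $A$-modules is $\Amod$, and $[X]$ is the class of $X$ in $K_0(\Amod)$, that is, its dimension vector. We put $D=\Hom_\Kbb(-,\Kbb)$ and $\hom(X,Y)=\dim\Hom_A(X,Y)$, and $\nu$ is the Nakayama functor.

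For $N$ in $\Amod$, the subcategories $\Gen N$ and $\Cogen N$ consist of the quotients, respectively the submodules, of finite direct sums of copies of $N$. The smallest torsion class in $\Amod$ containing a module or a subcategory $N$ is written $\Tsf(N)$. A torsion class is \textbf{functorially finite} if it has the form $\Gen N$. By \cite{Sm}, this happens if and only if its torsion-free class has the form $\Cogen F$.

A subcategory of $\Amod$ is \textbf{wide} if it is closed under kernels, cokernels and extensions. A \textbf{brick} is a module $X$ in $\Amod$ with $\End_A(X)\cong\Kbb$. As in \cite{M}, a set $\Scal$ of pairwise Hom-orthogonal bricks (a semibrick) is called an \textbf{orthogonal collection}; we allow it to be infinite. Its extension closure $\Filt\Scal$ is a wide subcategory whose simple objects are the members of $\Scal$ (\cite{R}).

\subsection{Ring epimorphisms and universal localisations}
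Restriction along a ring epimorphism $A\rightarrow B$ identifies the category of all $B$-modules with a full subcategory $\Xcal_B$ of the category of all $A$-modules, and $\Xcal_B$ determines the epiclass of $B$. It is closed under extensions if and only if $\Tor_1^A(B,B)=0$. We call the epimorphism \textbf{finite dimensional} if $B$ is. Sending $B$ to $\Xcal_B\cap\Amod$ is a bijection from the epiclasses of finite dimensional ring epimorphisms with $\Tor_1^A(B,B)=0$ to the wide subcategories $\Wcal$ with a \textbf{finite generator}, that is, with $\Wcal\subseteq\Gen N$ for some $N$ in $\Wcal$. For these facts see \cite[Chapter 4]{Sch} and \cite[\S 2.2]{M}. Since restriction is full, we have:
\begin{equation}\label{eq one}
\text{if an $A$-submodule $L\subseteq B$ contains $1$ and lies in $\Xcal_B$, then $L=B$.}
\end{equation}

By a \textbf{presentation} we mean any homomorphism $\sigma:P_1\rightarrow P_0$ between finitely generated projective $A$-modules, and we abbreviate $\Hom_A(\sigma,X)$ by $\sigma_X$. For a set $\Sigma$ of presentations, the \textbf{universal localisation} $A\rightarrow A_\Sigma$ is the initial ring homomorphism such that $A_\Sigma\otimes_A\sigma$ is invertible for all $\sigma$ in $\Sigma$. It is a ring epimorphism with $\Tor_1^A(A_\Sigma,A_\Sigma)=0$, and its modules form the subcategory
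$$\Xcal_\Sigma:=\{X\mid\sigma_X\text{ is bijective for all }\sigma\in\Sigma\}$$
(\cite[Chapter 4]{Sch}). We set $\Sigma^*:=\Xcal_\Sigma\cap\Amod$, and we write $A_\sigma$, $\Xcal_\sigma$ and $\sigma^*$ if $\Sigma=\{\sigma\}$. By construction, the algebra $A_\sigma$ is generated by the image of $A$ and the finitely many matrix entries of $(A_\sigma\otimes_A\sigma)^{-1}$.

\subsection{Weights and stability}
A \textbf{weight} is a group homomorphism $\theta:K_0(\Amod)\rightarrow\mathbb{Z}$; a \textbf{rational weight} takes values in $\mathbb{Q}$. The weight of a presentation $\sigma:P_1\rightarrow P_0$ is $\theta_\sigma:=\hom(P_0,-)-\hom(P_1,-)$, and every weight is of this form. Put $C_\sigma:=\cok\sigma$ and $K_\sigma:=\ker\nu\sigma$. For every $A$-module $X$ we have
\begin{equation}\label{eq kercok}
\ker\sigma_X\cong\Hom_A(C_\sigma,X)\qquad\text{and}\qquad D(\cok\sigma_X)\cong\Hom_A(X,K_\sigma).
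\end{equation}
Hence, for $X$ in $\Amod$,
\begin{equation}\label{eq weight}
\theta_\sigma(X)=\hom(C_\sigma,X)-\hom(X,K_\sigma).
\end{equation}

A rational weight $\theta$ defines two torsion pairs $(\Tcal_\theta,\Fbar_\theta)$ and $(\Tbar_\theta,\Fcal_\theta)$ in $\Amod$ (\cite[\S 3.1]{BKT}). A module lies in $\Tcal_\theta$ (respectively, $\Tbar_\theta$) if $\theta$ is positive (respectively, non-negative) on all its non-zero quotients. It lies in $\Fcal_\theta$ (respectively, $\Fbar_\theta$) if $\theta$ is negative (respectively, non-positive) on all its non-zero submodules. The modules in the wide subcategory $\Wcal_\theta:=\Tbar_\theta\cap\Fbar_\theta$ are called \textbf{$\theta$-semistable}, and its simple objects are called \textbf{$\theta$-stable}. Thus $X\neq 0$ is $\theta$-stable if and only if $\theta(X)=0$ and $\theta(L)<0$ for all submodules $0\neq L\subsetneq X$. The $\theta$-stable modules form an orthogonal collection.

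\begin{lemma}\label{lem sub}
Let $\sigma$ be a presentation and let $L$ be a finite dimensional submodule of a module in $\Xcal_\sigma$. Then $\theta_\sigma(L)\le 0$, with equality if and only if $L$ lies in $\Xcal_\sigma$. In particular, every $\theta_\sigma$-stable module in $\sigma^*$ is a simple $A_\sigma$-module.
\end{lemma}

\begin{proof}
The linear map $\sigma_L$ is injective, and its cokernel has dimension $-\theta_\sigma(L)$.
\end{proof}

The following converse rests on King's criterion and on the description of semi-invariants of quivers by determinants.

\begin{theorem}[{\cite[Theorem 4.3]{AI}, \cite[Theorem 3.6]{F}}]\label{thm semi}
If $X$ is $\theta$-semistable for a weight $\theta$, then $X$ lies in $\sigma^*$ for some presentation $\sigma$ whose weight is a positive multiple of $\theta$.
\end{theorem}

\subsection{Presilting complexes and \texorpdfstring{$\tau$}{tau}-tilting modules}\label{PRE TILT}
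We view presentations as complexes in degrees $-1$ and $0$ in the homotopy category of projective modules, and we set
\begin{equation}\label{eq e}
e(\sigma,\rho):=\dim\Hom(\sigma,\rho[1])=\dim\cok\sigma_{C_\rho}=\hom(C_\rho,K_\sigma).
\end{equation}
A presentation $\rho$ is \textbf{presilting} if $e(\rho,\rho)=0$. It then has at most $|A|$ non-isomorphic indecomposable direct summands in the homotopy category, and it is \textbf{silting} if it has exactly $|A|$. The assignments $\rho\mapsto C_\rho\mapsto\Gen C_\rho$ give bijections between the basic silting presentations, the basic support $\tau$-tilting modules and the functorially finite torsion classes (\cite[Theorems 2.7 and 3.2]{AIR}). The algebra $A$ is \textbf{$\tau$-tilting finite} if these sets are finite, and it is \textbf{$E$-finite} if every weight is the weight of a presilting presentation.

\begin{theorem}\label{thm red}
Let $\rho$ be a presilting presentation of weight $\theta$.
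\begin{enumerate}
\item We have $\Tcal_\theta=\Gen C_\rho$, $\Fcal_\theta=\Cogen K_\rho$ and $\Wcal_\theta=\rho^*$. If $\rho$ is silting, then $\Tcal_\theta=\Tbar_\theta$.
\item The algebra $A_\rho$ is finite dimensional.
\item We have $|A_\rho|\le|A|$, and the inequality is strict if $\theta\neq 0$. Every weight of $A_\rho$ is the restriction of a weight of $A$.
\item The map $\Tcal\mapsto\Tcal\cap\Wcal_\theta$ is an isomorphism of posets from the torsion classes $\Tcal$ with $\Tcal_\theta\subseteq\Tcal\subseteq\Tbar_\theta$ to the torsion classes in $A_\rho\mbox{-}mod$. Both it and its inverse preserve functorial finiteness.
\end{enumerate}
\end{theorem}

\begin{proof}
All of this is known. For (1) see \cite[Proposition 3.3]{Y} and \cite[Proposition 3.27]{BST}.

For (2), compare \cite[Theorem 3.5]{AMV1}. Take a triangle $A\rightarrow\beta\rightarrow\rho^m\rightarrow A[1]$ whose last map is a right $\add\rho$-approximation. Then $\beta$ is a presentation with $e(\rho,\beta)=0$, and $A\rightarrow A_\rho$ factors through $C_\beta$. Let $L$ be the image of $C_\beta$ in $A_\rho$. The map $\rho_L$ is surjective because $L$ is a quotient of $C_\beta$, and injective because $L\subseteq A_\rho$. So $L=A_\rho$ by \eqref{eq one}.

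Parts (3) and (4) are Jasso's reduction (\cite[\S 3]{J}), applied to the $\tau$-rigid module $C_\rho$ over the quotient of $A$ by the idempotent ideal belonging to the summands $P\rightarrow 0$ of $\rho$. As for the weights, Jasso identifies $\Wcal_\theta$ with a module category via $\Hom_A(M,-)$, where $M$ is support $\tau$-tilting with $\Gen M=\Tbar_\theta$. So the composition multiplicities of $X$ in $\Wcal_\theta$ are the numbers $\hom(M',X)$ for certain indecomposable summands $M'$ of $M$. As $\Hom_A(X,\tau M')=0$, such a number equals $\theta_\sigma(X)$ for the minimal projective presentation $\sigma$ of $M'$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{DIJ}}]\label{thm DIJ}
Let $\Tcal\subsetneq\Ucal$ be torsion classes with $\Ucal$ functorially finite. Then there is a functorially finite torsion class $\Tcal'$ with $\Tcal\subseteq\Tcal'\subsetneq\Ucal$.
\end{theorem}

For a torsion class $\Tcal$, let $\alpha(\Tcal)$ consist of those $X$ in $\Tcal$ such that every homomorphism from a module in $\Tcal$ to $X$ has its kernel in $\Tcal$.

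\begin{theorem}[{\cite[Propositions 3.3 and 3.9, \S 4]{MS}}]\label{thm MS}
Every wide subcategory $\Wcal$ satisfies $\alpha(\Tsf(\Wcal))=\Wcal$. Every functorially finite torsion class $\Tcal$ satisfies $\Tsf(\alpha(\Tcal))=\Tcal$, and $\alpha(\Tcal)=\rho^*$ for some presilting presentation $\rho$.
\end{theorem}

We obtain an injective map
$$\Psi_A:s\tau\mbox{-}tilt(A)\longrightarrow uniloc(A)$$
from the basic support $\tau$-tilting modules to the epiclasses of universal localisations, sending $T$ to $A_\rho$, where $\rho$ is presilting with $\rho^*=\alpha(\Gen T)$. For hereditary and Nakayama algebras this is the map studied in \cite{M}. By Theorems \ref{thm red}(2) and \ref{thm MS}, its image consists precisely of the finite dimensional ring epimorphisms $A\rightarrow B$ with $\Tor_1^A(B,B)=0$ for which $\Tsf(B)$ is functorially finite.

\section{Finite dimensional universal localisations and stability}\label{STAB}
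In this section we prove Theorem A. We first recall that inverting a matrix over $A_\sigma$ again gives a universal localisation of $A$. This is a form of Cramer's rule (see \cite{Cohn} and \cite[Chapter 4]{Sch}), and we include the short argument.

\begin{lemma}\label{lem cramer}
Let $\sigma$ be a presentation and let $u$ be an $m\times m$ matrix over $R:=A_\sigma$. There is a presentation $\rho$ such that, for every $R$-module $X$, the map $\rho_X$ is bijective if and only if $u$ acts bijectively on $X^m$.
\end{lemma}

\begin{proof}
Write $\bar{a}$ for $R\otimes_Aa$. Call a homomorphism between induced projective $R$-modules rational if it equals $\bar{c}\,\bar{\mu}^{-1}\bar{b}$ for presentations $b,c,\mu$ with $\bar{\mu}$ invertible. Sums of rational homomorphisms are rational, as one sees by taking direct sums. So are compositions, because
$$\bar{c}_2\bar{\mu}_2^{-1}\bar{b}_2\,\bar{c}_1\bar{\mu}_1^{-1}\bar{b}_1=\begin{pmatrix}0&\bar{c}_2\end{pmatrix}\begin{pmatrix}\bar{\mu}_1&0\\-\bar{b}_2\bar{c}_1&\bar{\mu}_2\end{pmatrix}^{-1}\begin{pmatrix}\bar{b}_1\\0\end{pmatrix}.$$
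As $R$ is generated by the image of $A$ and the entries of $\bar{\sigma}^{-1}$, all endomorphisms of $R$, and hence of $R^m$, are rational. Write right multiplication by $u$ on $R^m$ as $\bar{c}\,\bar{\mu}^{-1}\bar{b}$ and put $\rho:=\left(\begin{smallmatrix}\mu&b\\c&0\end{smallmatrix}\right)$. Row and column operations transform $\bar{\rho}$ into $\bar{\mu}\oplus(-\bar{c}\,\bar{\mu}^{-1}\bar{b})$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm class}
Let $f:A\rightarrow B$ be a finite dimensional ring epimorphism with $\Tor_1^A(B,B)=0$. The following are equivalent.
\begin{enumerate}
\item $f$ is a universal localisation.
\item There is a weight $\theta$ of $A$ such that all simple $B$-modules are $\theta$-stable.
\item If $X$ and $Y$ are finite dimensional $B$-modules and $L\subseteq X$ is an $A$-submodule with $[L]=[Y]$ in $K_0(\Amod)$, then $L$ lies in $\Xcal_B$.
\end{enumerate}
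In this case, $f$ is the universal localisation at a single presentation.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_r$ be the simple $B$-modules.

$(1)\Rightarrow(3)$: Let $B=A_\Sigma$. For every $\sigma$ in $\Sigma$ we have $\theta_\sigma(L)=\theta_\sigma(Y)=0$, so $L$ lies in $\Xcal_\sigma$ by Lemma \ref{lem sub}.

$(3)\Rightarrow(2)$: The non-zero proper $A$-submodules of the $S_i$ have finitely many dimension vectors. Choose such submodules $L_1,\dots,L_s$ representing all of them. Let $W$ be the span of the $[S_i]$ in $K_0(\Amod)\otimes\mathbb{Q}$. If (2) fails, no rational weight vanishes on $W$ and is negative on all $L_j$. By Gordan's theorem of the alternative, applied modulo $W$, there are rational numbers $a_j\ge 0$, not all zero, with $\sum a_j[L_j]\in W$. After clearing denominators, the $a_j$ are integers and $\sum a_j[L_j]=[Y]-[Z]$ for finite dimensional $B$-modules $Y$ and $Z$. Now (3) applies to $L:=Z\oplus\bigoplus L_j^{a_j}$. Thus $L$, and with it some $L_j$, lies in $\Xcal_B$. This contradicts the simplicity of the $B$-module containing $L_j$.

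$(2)\Rightarrow(1)$: By Theorem \ref{thm semi}, the module $S_1\oplus\dots\oplus S_r$ lies in $\sigma^*$ for a presentation $\sigma$ whose weight is a positive multiple of $\theta$. Every $B$-module has a finite filtration with semisimple factors, so $\Xcal_B\subseteq\Xcal_\sigma$. Hence $B\otimes_A\sigma$ is invertible and $f$ factors through a homomorphism $g:R\rightarrow B$, where $R:=A_\sigma$. By Lemma \ref{lem sub}, the $S_i$ are simple $R$-modules. As $\Xcal_B$ is closed under extensions, a finite dimensional $R$-module lies in $\Xcal_B$ if and only if its composition factors are among the $S_i$. Such a module is annihilated by $I:=\ker g$, because an $R$-module structure is determined by the underlying $A$-module structure. In particular, the $R$-submodule $g(R)$ of $B$ lies in $\Xcal_B$, and $g$ is surjective by \eqref{eq one}.

Next, $I$ is finitely generated as a left ideal. Indeed, let $y_1,\dots,y_t$ generate the algebra $R$, and let $U$ be a finite dimensional subspace with $1\in U$ and $U+I=R$. Put $U':=U+\sum y_iU$ and $J:=R(U'\cap I)$. Then $U'\subseteq U+J$, so $U+J$ is a left ideal containing $1$. Therefore $I=(U\cap I)+J=J$.

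It follows that $I/I^2$ is a finitely generated $B$-module. So $R/I^2$ is finite dimensional with composition factors among the $S_i$. It is then annihilated by $I$, which means that $I=I^2$. Let $x$ be a column vector whose entries $x_1,\dots,x_m$ generate the left ideal $I$. Since $I=I^2=\sum Ix_i$, there is a matrix $w$ with entries in $I$ such that $(1-w)x=0$.

Let $X$ be an arbitrary $R$-module. If $IX=0$, then $1-w$ acts as the identity on $X^m$. Conversely, if $1-w$ acts bijectively on $X^m$, then $xv=0$ for all $v$ in $X$, and so $IX=0$. Applying Lemma \ref{lem cramer} to $1-w$, we find a presentation $\rho$ with $\Xcal_B=\Xcal_{\sigma\oplus\rho}$. Thus $f$ is the universal localisation at $\sigma\oplus\rho$.
\end{proof}

We can now extend the classification by orthogonal collections in \cite[Theorem B]{M} to all algebras.

\begin{corollary}\label{cor class}
Taking simple modules gives a bijection from the epiclasses of finite dimensional universal localisations of $A$ to the orthogonal collections $\Scal$ such that $\Filt\Scal$ has a finite generator and the members of $\Scal$ are stable for a common weight.
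\end{corollary}

\begin{proof}
Without the stability condition, these collections correspond to the finite dimensional ring epimorphisms with $\Tor_1^A(B,B)=0$. Now apply Theorem \ref{thm class}.
\end{proof}

\subsection{A homological ring epimorphism that is not a universal localisation}
Recall that a ring epimorphism $A\rightarrow B$ is \textbf{homological} if $\Tor_i^A(B,B)=0$ for all $i>0$. It is known from an example of Ringel that a brick need not be stable for any weight (see \cite{CKW}). In view of Theorem \ref{thm class}, we look for such a brick without self-extensions.

\begin{proposition}\label{prop counter}
Let $A$ be the algebra of upper triangular $5\times 5$ matrices $(x_{ij})$ over $\Kbb$ with $x_{11}=x_{44}$ and $x_{22}=x_{55}$. Then $A$ has global dimension two, and the inclusion $A\rightarrow B:=M_5(\Kbb)$ is a homological ring epimorphism which is not a universal localisation.
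\end{proposition}

\begin{proof}
Denote the matrix units by $E_{ij}$. The elements $e_1:=E_{11}+E_{44}$, $e_2:=E_{22}+E_{55}$ and $e_3:=E_{33}$ form a complete set of primitive orthogonal idempotents. Let $S_1,S_2,S_3$ be the corresponding simple modules. The module $V:=\Kbb^5$ of column vectors, with standard basis $v_1,\dots,v_5$, is uniserial with submodules $V_i:=\langle v_1,\dots,v_i\rangle$. Starting from the socle, its composition factors are $S_1,S_2,S_3,S_1,S_2$. The indecomposable projective modules are
$$Ae_1=\langle e_1,E_{14},E_{24},E_{34}\rangle,\quad Ae_2=\langle e_2,E_{12},E_{15},E_{25},E_{35},E_{45}\rangle,\quad Ae_3=\langle E_{13},E_{23},E_{33}\rangle.$$
From these bases we read off the projective resolution
$$0\longrightarrow Ae_3\xrightarrow{\ \cdot E_{34}\ }Ae_1\xrightarrow{\ \cdot E_{12}\ }Ae_2\xrightarrow{\ \cdot v_5\ }V\longrightarrow 0.$$
Hence $\Ext_A^*(V,V)$ is the cohomology of the complex
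$$\langle v_2,v_5\rangle\xrightarrow{\ E_{12}\ }\langle v_1,v_4\rangle\xrightarrow{\ E_{34}\ }\langle v_3\rangle,$$
which is $\Kbb$ in degree zero and vanishes elsewhere. As ${}_AB\cong V^5$ and $B_A\cong(DV)^5$, we have $\Tor_i^A(B,B)\cong D\Ext_A^i(V,V)^{25}$ for all $i\ge 0$. So the multiplication $B\otimes_AB\rightarrow B$ is bijective and the higher Tor groups vanish. This shows that $A\rightarrow B$ is a homological ring epimorphism.

The submodule $V_2\oplus V_3$ of $V\oplus V$ has the same dimension vector as $V$. It is not a $B$-module, since the only $B$-module of dimension five is $V$, which is indecomposable over $A$. By Theorem \ref{thm class}, $A\rightarrow B$ is not a universal localisation.

Finally, the radicals of $Ae_1$, $Ae_2$ and $Ae_3$ are isomorphic to $Ae_3$, $S_1\oplus Ae_1$ and $V_2$, respectively, and $V_2$ is the cokernel of the injective map $\cdot E_{45}:Ae_1\rightarrow Ae_2$. So the simple modules have projective dimensions $1$, $2$ and $2$.
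\end{proof}

The global dimension cannot be lowered: by \cite[Theorem 3.3]{MV}, a finite dimensional homological ring epimorphism is a universal localisation whenever ${}_AB$ has projective dimension at most one. Statement (II) also holds for local algebras (\cite[Lemma 3.5]{M}), but it already fails for two simple modules.

\begin{example}
Let $A$ consist of the upper triangular $4\times 4$ matrices with $x_{11}=x_{33}$ and $x_{22}=x_{44}$, and put $V:=\Kbb^4$ and $e_2:=E_{22}+E_{44}$. There is an exact sequence $0\rightarrow\Kbb E_{12}\rightarrow Ae_2\rightarrow V\rightarrow 0$. The restriction map $\Hom_A(Ae_2,V)\rightarrow\Hom_A(\Kbb E_{12},V)$ is a non-zero map from a space of dimension two to a space of dimension one. Thus $\End_A(V)\cong\Kbb$ and $\Ext_A^1(V,V)=0$, and $A\rightarrow B:=M_4(\Kbb)$ is a ring epimorphism with $\Tor_1^A(B,B)=0$. The submodule $L:=\langle v_1,v_2\rangle$ satisfies $2[L]=[V]$, so $V$ is not stable for any weight and $A\rightarrow B$ is not a universal localisation.
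\end{example}

\section{\texorpdfstring{$\tau$}{tau}-tilting modules and universal localisations for \texorpdfstring{$E$}{E}-finite algebras}\label{TILT}
We prove Theorem B in two stages. First we determine when all universal localisations are finite dimensional, and then we show that in this case they all lie in the image of $\Psi_A$. The following lemma expresses the known fact that a presilting presentation is generic among the presentations of its weight (compare \cite{AI} and \cite{F}).

\begin{lemma}\label{lem generic}
Let $\rho$ and $\sigma$ be presentations of the same weight $\theta$, with $\rho$ presilting. For all $X$ in $\Amod$ we have
$$\hom(C_\rho,X)\le\hom(C_\sigma,X)\qquad\text{and}\qquad\hom(X,K_\rho)\le\hom(X,K_\sigma).$$
Moreover, $\Xcal_\sigma\subseteq\Xcal_\rho$.
\end{lemma}

\begin{proof}
Let $L$ be the trace of $C_\rho$ in $X$. Since $\Hom_A(C_\rho,K_\rho)=0$, also $\Hom_A(L,K_\rho)=0$. By \eqref{eq weight},
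$$\hom(C_\rho,X)=\hom(C_\rho,L)=\theta(L)\le\hom(C_\sigma,L)\le\hom(C_\sigma,X).$$
Subtracting $\theta(X)$ gives the second inequality. Now let $X$ be any module in $\Xcal_\sigma$. The image $L$ of a homomorphism $C_\rho\rightarrow X$ is finite dimensional and satisfies $\Hom_A(C_\sigma,L)=0$, so $L=0$ by the first inequality. In the same way, the second inequality gives $\Hom_A(X,K_\rho)=0$. By \eqref{eq kercok}, $X$ lies in $\Xcal_\rho$.
\end{proof}

In the next proposition, the equivalence of (1) and (3) is due to Mousavand and Paquette (\cite[Theorems A and B]{MP}). For completeness we prove $(3)\Rightarrow(1)$ by a variant of their dimension count.

\begin{proposition}\label{prop fd}
The following are equivalent.
\begin{enumerate}
\item $A$ is $E$-finite.
\item All universal localisations of $A$ are finite dimensional.
\item For every weight $\theta$ and every $d$, there are only finitely many $\theta$-stable modules of dimension $d$.
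\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$: Let $\Sigma$ be a set of presentations. Choose $\sigma_1,\dots,\sigma_t$ in $\Sigma$ such that the weight of every member of $\Sigma$ is a rational linear combination of the $\theta_{\sigma_i}$. Let $\rho$ be presilting of weight $\theta:=\sum\theta_{\sigma_i}$. Lemma \ref{lem generic}, applied to $\bigoplus\sigma_i$, gives $\Xcal_\Sigma\subseteq\Xcal_\rho$. So $A\rightarrow A_\Sigma$ factors through the finite dimensional algebra $A_\rho$. The image $L$ of $A_\rho$ in $A_\Sigma$ is an $A_\rho$-module, whence $\theta(L)=0$. By Lemma \ref{lem sub}, all $\theta_{\sigma_i}(L)$ are non-positive, so they vanish. Then $\theta_\sigma(L)=0$ for all $\sigma$ in $\Sigma$, and $L$ lies in $\Xcal_\Sigma$ by the same lemma. By \eqref{eq one}, $A_\Sigma=L$ is finite dimensional.

$(2)\Rightarrow(3)$: Consider the variety of $A$-module structures on $\Kbb^d$. For each presentation $\sigma$, the points lying in $\sigma^*$ form an open subset. By Theorem \ref{thm semi}, the $\theta$-stable points are covered by those subsets for which $\theta_\sigma$ is a positive multiple of $\theta$. As the variety is noetherian, finitely many of them suffice. By Lemma \ref{lem sub}, every $\theta$-stable module of dimension $d$ is therefore simple over one of finitely many finite dimensional algebras $A_\sigma$.

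$(3)\Rightarrow(1)$: Let $\theta=\hom(P_0,-)-\hom(P_1,-)$ be a weight and put $H:=\Hom_A(P_1,P_0)$. Let $\Scal$ be the set of modules $S$ with $\dim S\le\dim P_0+\dim\nu P_1$ that are stable for the weight $(\dim S)\,\theta-\theta(S)\dim$. By (3), $\Scal$ is finite.

Suppose that $\sigma$ in $H$ has $C_\sigma\notin\Tcal_\theta$. Among the non-zero quotients $S$ of $C_\sigma$ with minimal slope $\theta(S)/\dim S$, choose one of minimal dimension. Then $\theta(S)\le 0$, and $S$ lies in $\Scal$ because its proper non-zero quotients have larger slope. For such a module $S$ consider
$$Z_S:=\{(p,\sigma)\in\Hom_A(P_0,S)\times H\mid p\text{ is surjective and }p\sigma=0\}.$$
This is a vector bundle with fibres $\Hom_A(P_1,\ker p)$ over an open subset of $\Hom_A(P_0,S)$. Hence it is irreducible of dimension $\dim H+\theta(S)\le\dim H$. The non-empty fibres of the projection $Z_S\rightarrow H$ have positive dimension, since $p$ can be rescaled. So the image of $Z_S$ is not dense in $H$. As $\Scal$ is finite, $C_\sigma$ lies in $\Tcal_\theta$ for all $\sigma$ in a dense open subset of $H$.

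Dually, using $H\cong\Hom_A(\nu P_1,\nu P_0)$ and injections $S\rightarrow\nu P_1$, we find that $K_\sigma$ lies in $\Fcal_\theta$ for all $\sigma$ in a dense open subset. A presentation $\sigma$ in both subsets satisfies $\Hom_A(C_\sigma,K_\sigma)=0$, so it is presilting.
\end{proof}

\begin{lemma}\label{lem inherit}
If $A$ is $E$-finite and $\rho$ is presilting, then $A_\rho$ is $E$-finite.
\end{lemma}

\begin{proof}
We check condition (3) of Proposition \ref{prop fd}. Fix $d$ and a weight of $A_\rho$. By Theorem \ref{thm red}(3), this weight is the restriction of a weight $\eta$ of $A$. Choose an integer $m$ with $m>\eta(L)$ for all $A$-modules $L$ of dimension at most $d$. Let $S$ be a stable $A_\rho$-module of dimension $d$, and let $0\neq L\subsetneq S$ be an $A$-submodule. By Lemma \ref{lem sub}, either $\theta_\rho(L)\le-1$, or $\theta_\rho(L)=0$ and $L$ is an $A_\rho$-submodule, in which case $\eta(L)<0$. So $S$ is an $(\eta+m\theta_\rho)$-stable $A$-module of dimension $d$, and there are only finitely many of these.
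\end{proof}

We come to the central step. By Theorem \ref{thm DIJ}, to see that $\Tsf(N)$ is functorially finite it is enough to find a minimal functorially finite torsion class containing $N$. No descending chain condition is available for these classes. Instead, we push their weights into polyhedral cones of smaller and smaller dimension.

\begin{proposition}\label{prop key}
If $A$ is $E$-finite, then $\Tsf(N)$ is functorially finite for every $N$ in $\Amod$.
\end{proposition}

\begin{proof}
We use induction on $|A|$, the case of the zero algebra being trivial. By a \textbf{cone} we mean a set of rational weights defined by finitely many inequalities $\ell\ge 0$ with $\ell$ linear over $\mathbb{Q}$. Its dimension is that of its linear span. The quotients of $N$ have finitely many dimension vectors, so
$$P:=\{\theta\mid N\in\Tbar_\theta\}$$
is a cone. It contains the non-zero weight $\dim$. For $0\neq\theta\in P$, let $\Ucal_\theta$ be the smallest torsion class containing $N$ and $\Tcal_\theta$. Then
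\begin{equation}\label{eq interval}
\Tcal_\theta\subseteq\Ucal_\theta\subseteq\Tbar_\theta.
\end{equation}

\underline{Step 1}: \textit{The torsion class $\Ucal_\theta$ is functorially finite.}
After rescaling, $\theta$ is the weight of a presilting presentation $\rho$. Let $N'$ be the quotient of $N$ by its $\Tcal_\theta$-torsion submodule. Then $N'$ lies in $\Wcal_\theta=A_\rho\mbox{-}mod$, and a torsion class containing $\Tcal_\theta$ contains $N$ if and only if it contains $N'$. So, under the isomorphism of Theorem \ref{thm red}(4), $\Ucal_\theta$ corresponds to the smallest torsion class in $A_\rho\mbox{-}mod$ containing $N'$. This class is functorially finite by induction, since $A_\rho$ is $E$-finite by Lemma \ref{lem inherit} and $|A_\rho|<|A|$. Hence so is $\Ucal_\theta$.

As a consequence, the torsion-free class of $\Ucal_\theta$ is $\Cogen F$ for some module $F$, and
$$Q(\theta):=\{\eta\mid\Tcal_\eta\subseteq\Ucal_\theta\}=\{\eta\mid F\in\Fbar_\eta\}$$
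is a cone containing $\theta$. A non-zero $\eta$ in $P$ lies in $Q(\theta)$ if and only if $\Ucal_\eta\subseteq\Ucal_\theta$. For a subset $\Phi\subseteq P$, we order the set $\Ucal(\Phi):=\{\Ucal_\eta\mid 0\neq\eta\in\Phi\}$ by inclusion.

\underline{Step 2}: \textit{For every non-zero cone $\Phi\subseteq P$, the set $\Ucal(\Phi)$ has a minimal element.}
We use induction on the dimension of $\Phi$. Pick $0\neq\theta\in\Phi$. A minimal element of $\Ucal(\Phi\cap Q(\theta))$ is minimal in $\Ucal(\Phi)$, so we may assume that $\Phi\subseteq Q(\theta)$. By \eqref{eq interval}, we then have
\begin{equation}\label{eq below}
\Tcal_\eta\subseteq\Ucal_\theta\subseteq\Tbar_\theta\qquad\text{for all }\eta\in\Phi.
\end{equation}
If $-\theta$ lies in $\Phi$, then \eqref{eq below} forces $\Tcal_{-\theta}=0$, and $\Ucal_{-\theta}=\Tsf(N)$ is minimal. If $\Phi=\mathbb{Q}_{\ge 0}\theta$, then $\Ucal(\Phi)$ has only one element. These two cases cover dimension one, and we now exclude them.

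Let $\Phi$ be defined by the inequalities $\ell_j\ge 0$, numbered so that $\ell_j(\theta)>0$ precisely for $1\le j\le s$. We have $s\ge 1$, because $-\theta\notin\Phi$. For $j\le s$, the cone $\Phi_j:=\Phi\cap\ker\ell_j$ has smaller dimension than $\Phi$. Put $\Phi':=\Phi_1\cup\dots\cup\Phi_s$. Given $\eta$ in $\Phi\setminus\mathbb{Q}\theta$, set
$$t:=\min_{1\le j\le s}\frac{\ell_j(\eta)}{\ell_j(\theta)}\ge 0\qquad\text{and}\qquad\eta':=\eta-t\theta.$$
Then $\eta'$ is a non-zero element of $\Phi'$. By \eqref{eq below}, every non-zero quotient $Y$ of a module in $\Tcal_{\eta'}$ satisfies $\theta(Y)\ge 0$, and hence $\eta(Y)=\eta'(Y)+t\theta(Y)>0$. Thus $\Tcal_{\eta'}\subseteq\Tcal_\eta$, and so $\Ucal_{\eta'}\subseteq\Ucal_\eta\subseteq\Ucal_\theta$. Since $\Phi\setminus\mathbb{Q}\theta$ is not empty, this shows that every member of $\Ucal(\Phi)$, including $\Ucal_\theta$, contains a member of $\Ucal(\Phi')$. It therefore suffices to find a minimal element of $\Ucal(\Phi')$.

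Choose $0\neq\gamma_0\in\Phi'$ and define $\gamma_1,\dots,\gamma_s$ in turn. If the cone $\Phi_j\cap Q(\gamma_{j-1})$ is zero, put $\gamma_j:=\gamma_{j-1}$. Otherwise, by induction, it contains some $\gamma_j\neq 0$ such that $\Ucal_{\gamma_j}$ is minimal in $\Ucal(\Phi_j\cap Q(\gamma_{j-1}))$. We get a chain $\Ucal_{\gamma_0}\supseteq\dots\supseteq\Ucal_{\gamma_s}$. Suppose that $0\neq\eta\in\Phi_j$ and $\Ucal_\eta\subseteq\Ucal_{\gamma_s}$. Then $\eta$ lies in $\Phi_j\cap Q(\gamma_{j-1})$ and $\Ucal_\eta\subseteq\Ucal_{\gamma_s}\subseteq\Ucal_{\gamma_j}$. By the choice of $\gamma_j$, both inclusions are equalities. So $\Ucal_{\gamma_s}$ is minimal in $\Ucal(\Phi')$.

\underline{Step 3}: \textit{A minimal element $\Ucal_\theta$ of $\Ucal(P)$ equals $\Tsf(N)$.}
Otherwise, Step 1 and Theorem \ref{thm DIJ} provide a functorially finite torsion class $\Tcal$ with $\Tsf(N)\subseteq\Tcal\subsetneq\Ucal_\theta$. Let $\eta$ be the weight of the corresponding silting presentation. By Theorem \ref{thm red}(1), we have $\Tcal=\Tcal_\eta=\Tbar_\eta$. In particular, $\eta$ is non-zero and lies in $P$, and $\Ucal_\eta=\Tcal$. This contradicts the minimality of $\Ucal_\theta$.

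Together, the three steps show that $\Tsf(N)$ is functorially finite.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm main}
The following are equivalent.
\begin{enumerate}
\item The map $\Psi_A:s\tau\mbox{-}tilt(A)\rightarrow uniloc(A)$ is a bijection.
\item All universal localisations of $A$ are finite dimensional.
\item $A$ is $E$-finite.
\item The torsion class $\Tsf(N)$ is functorially finite for every $N$ in $\Amod$.
\item In each dimension there are only finitely many bricks.
\item Every orthogonal collection is finite.
\end{enumerate}
In this case, orthogonal collections have at most $|A|$ elements, and every finite dimensional ring epimorphism $A\rightarrow B$ with $\Tor_1^A(B,B)=0$ is a universal localisation.
\end{theorem}

\begin{proof}
Proposition \ref{prop fd} gives $(2)\Leftrightarrow(3)$ and Proposition \ref{prop key} gives $(3)\Rightarrow(4)$. Recall the description of the image of the injective map $\Psi_A$ from Section \ref{PRE TILT}. It shows that (1) implies (2). It also shows that, under (4), every finite dimensional ring epimorphism with $\Tor_1^A(B,B)=0$ lies in this image, and so is a universal localisation. In particular, (2) and (4) together imply (1). Hence (1), (2) and (3) are equivalent.

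Assume (4) and let $\Scal$ be a finite orthogonal collection. The torsion class $\Tsf(\Filt\Scal)=\Tsf(\bigoplus_{S\in\Scal}S)$ is functorially finite. By Theorems \ref{thm MS} and \ref{thm red}, we have $\Filt\Scal=\rho^*=\Wcal_{\theta}$ for a presilting presentation $\rho$ of some weight $\theta$. So $\Scal$ is the set of all $\theta$-stable modules, and it has $|A_\rho|\le|A|$ elements. Since subsets of orthogonal collections are orthogonal collections, we obtain (6) with the stated bound. Taking for $\Scal$ a single brick $X$, we see that $X$ is the only $\theta$-stable module for a suitable $\theta$. Therefore $X$ is determined by the set of dimension vectors of its submodules. In each dimension there are finitely many such sets, which proves (5).

Finally, each of (5) and (6) implies condition (3) of Proposition \ref{prop fd}, since the $\theta$-stable modules form an orthogonal collection. So each of them implies (3).
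\end{proof}

The classification by orthogonal collections and the refinements of $\Psi_A$ obtained for Nakayama algebras in \cite[Theorems B and C]{M} carry over.

\begin{corollary}\label{cor refine}
Let $A$ be $E$-finite.
\begin{enumerate}
\item Taking simple modules gives a bijection from $uniloc(A)$ to the orthogonal collections in $\Amod$.
\item Under $\Psi_A$, the $\tau$-tilting modules correspond to the universal localisations $B$ with $B\otimes_AAe\neq 0$ for all idempotents $e\neq 0$.
\item For an idempotent $e$, the support $\tau$-tilting $A/AeA$-modules correspond under $\Psi_A$ to the universal localisations $B$ with $B\otimes_AAe=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
ad(1): The map is injective by Corollary \ref{cor class} and Theorem \ref{thm main}(2). Surjectivity was shown in the proof of Theorem \ref{thm main}.

ad(2), (3): Let $B=\Psi_A(T)$. As $\Gen T=\Tsf(B)$, we have $eT=0$ if and only if $eB=0$, that is, if and only if $B\otimes_AAe=0$. By \cite[Lemma 2.1 and Proposition 2.2]{AIR}, the support $\tau$-tilting $A$-modules annihilated by $e$ are the support $\tau$-tilting $A/AeA$-modules, and the sincere ones are the $\tau$-tilting modules.
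\end{proof}

\begin{corollary}\label{cor conj}
For each algebra $A$, Demonet's conjecture, the second brick-Brauer--Thrall conjecture and Enomoto's semibrick conjecture are equivalent. Each of them holds for $A$ if and only if $A$ is $\tau$-tilting finite or has an infinite dimensional universal localisation.
\end{corollary}

\begin{proof}
The conjectures assert that $A$ is $\tau$-tilting finite as soon as it satisfies condition (3), (5) or (6) of Theorem \ref{thm main}, respectively.
\end{proof}

\section{Algebras with two simple modules}\label{TWO}
We finish by proving these conjectures when $|A|=2$. The idea is to subdivide a plane cone of weights repeatedly at the sum of its two generators. Such subdivisions also underlie the classification of the complete $g$-fans of rank two in \cite{AHIKM}. Here we have to show that the process stops, and for this we measure a pair of presentations by
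$$\varepsilon(\rho,\rho'):=e(\rho,\rho')+e(\rho',\rho).$$
If $\rho$ and $\rho'$ are presilting, then $\rho\oplus\rho'$ is presilting if and only if $\varepsilon(\rho,\rho')=0$. The next argument is modelled on Bongartz's construction of complements by extensions.

\begin{lemma}\label{lem mediant}
Let $\rho$, $\rho'$ and $\pi$ be presilting presentations with $\theta_\pi=\theta_\rho+\theta_{\rho'}$ and $\varepsilon(\rho,\rho')>0$. Then both $\varepsilon(\rho,\pi)$ and $\varepsilon(\pi,\rho')$ are smaller than $\varepsilon(\rho,\rho')$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that there is a non-zero morphism $\xi:\rho\rightarrow\rho'[1]$. Complete it to a triangle $\rho'\rightarrow\sigma\rightarrow\rho\rightarrow\rho'[1]$, where $\sigma$ is a presentation of weight $\theta_\pi$. As $\rho$ and $\rho'$ are presilting, we get exact sequences
\begin{align*}
&\Hom(\rho,\rho)\longrightarrow\Hom(\rho,\rho'[1])\longrightarrow\Hom(\rho,\sigma[1])\longrightarrow 0,\\
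&\Hom(\rho',\rho')\longrightarrow\Hom(\rho,\rho'[1])\longrightarrow\Hom(\sigma,\rho'[1])\longrightarrow 0.
\end{align*}
In both, the image of the first map contains $\xi$. So $e(\rho,\sigma)$ and $e(\sigma,\rho')$ are smaller than $e(\rho,\rho')$. The triangle also shows that $\Hom(\sigma,\rho[1])$ and $\Hom(\rho',\sigma[1])$ embed into $\Hom(\rho',\rho[1])$. Hence $\varepsilon(\rho,\sigma)$ and $\varepsilon(\sigma,\rho')$ are smaller than $\varepsilon(\rho,\rho')$. By Lemma \ref{lem generic} and \eqref{eq e}, replacing $\sigma$ by $\pi$ does not increase these two numbers.
\end{proof}

For presentations $\rho$ and $\rho'$, let $M(\rho,\rho')$ be the set of weights $a\theta_\rho+b\theta_{\rho'}$ with integers $a,b\ge 0$. In the following proposition $|A|$ is arbitrary.

\begin{proposition}\label{prop plane}
Let $A$ be $E$-finite and let $\rho$ and $\rho'$ be presilting. Then $M(\rho,\rho')$ is the union of at most $2^{\varepsilon(\rho,\rho')}$ sets of the form $M(\pi,\pi')$ with $\pi\oplus\pi'$ presilting.
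\end{proposition}

\begin{proof}
This is clear if $\varepsilon(\rho,\rho')=0$. Otherwise, choose a presilting presentation $\pi$ of weight $\theta_\rho+\theta_{\rho'}$. Then $M(\rho,\rho')=M(\rho,\pi)\cup M(\pi,\rho')$, and the claim follows from Lemma \ref{lem mediant} by induction on $\varepsilon(\rho,\rho')$.
\end{proof}

\begin{theorem}\label{thm two}
Let $|A|=2$, and let $P$ and $P'$ be the indecomposable projective $A$-modules. The conditions of Theorem \ref{thm main} hold if and only if $A$ is $\tau$-tilting finite. In this case,
$$|uniloc(A)|=|s\tau\mbox{-}tilt(A)|\le 2+2^{\hom(P,P')}+2^{\hom(P',P)}.$$
\end{theorem}

\begin{proof}
A $\tau$-tilting finite algebra has only finitely many bricks (\cite{DIJ}), so it satisfies condition (5).

Conversely, let $A$ be $E$-finite. Every weight lies in one of the four sets
$$M(P,P'),\qquad M(P[1],P'[1]),\qquad M(P[1],P'),\qquad M(P'[1],P).$$
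The values of $\varepsilon$ on these pairs are $0$, $0$, $\hom(P,P')$ and $\hom(P',P)$. By Proposition \ref{prop plane}, the weights are covered by at most $2+2^{\hom(P,P')}+2^{\hom(P',P)}$ sets $M(\pi,\pi')$ with $\pi\oplus\pi'$ presilting.

Let $\sigma$ be a basic silting presentation and write $\theta_\sigma=a\theta_\pi+b\theta_{\pi'}$ for one of these pairs. A presilting presentation is determined by its weight, up to isomorphism in the homotopy category (\cite[Theorem 5.5]{AIR}). Thus $\sigma\cong\pi^a\oplus\pi'^b$. Since $\sigma$ has two non-isomorphic indecomposable summands and $\pi\oplus\pi'$ has at most two, we get $\add\sigma=\add(\pi\oplus\pi')$. So each pair accounts for at most one $\sigma$, and the bound follows.
\end{proof}

For the path algebra of the quiver $1\rightarrow 2$ the bound equals five, and it is attained.

\begin{remark}
For $|A|\ge 3$, subdividing at $\theta_\rho+\theta_{\rho'}$ lowers $\varepsilon$ on the pair $(\rho,\rho')$, but it may raise the values on pairs involving a third generator. So the argument above does not apply. We leave open whether an algebra with at least three simple modules can satisfy the conditions of Theorem \ref{thm main} without being $\tau$-tilting finite.
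\end{remark}

\end{document}
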